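# Averaging with bounded error for particle systems with pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fromion, Robert and Zaherddine proved an averaging principle for $N$ particles that bind reversibly to agents which are created and degraded. Their theorem describes the system on the time scale $N$, with an error $o(N)$. We couple the total number of agents with an explicit one-dimensional birth–death chain so that, out of order $N$ jumps, only a bounded expected number differ. This is optimal. The bound is non-asymptotic and allows every particle to have its own rates. Saturated initial states, previously excluded, cost a factor $\log N$, which is also optimal. We deduce the sharp rate $N^{-1/2}$ in the averaging principle, uniformly in time, pathwise convergence for each particle type, and central limit theorems.

## 1. Introduction

### 1.1 The model

There are $N\ge2$ particles. A state is $x=(x_0,x_1,\dots,x_N)\in\mathbb N\times\{0,1\}^N$, where $x_0$ is the number of free agents and $x_i=1$ if particle $i$ is paired with an agent. With $e_i$ the unit vectors, the Markov chain $X$ has the following transitions.

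| event | jump | rate |
|---|---|---|
| birth | $+e_0$ | $\beta$ |
| death | $-e_0$ | $\delta x_0$ |
| binding at $i$ | $e_i-e_0$ | $\lambda_ix_0(1-x_i)$ |
| splitting at $i$ | $e_0-e_i$ | $\eta_ix_i$ |

Put $\rho_i=\eta_i/\lambda_i$ for $i\ge1$, and $\rho_0=\beta/\delta$. Write $|\cdot|$ for the $\ell^1$ norm. Let $K_t=|X_t|$ be the total number of agents and $Z_t$ the number of free agents. Let $F^I_t$ be the number of free particles in $I\subset\{1,\dots,N\}$. The total number of free particles is $F_t=N-K_t+Z_t$.

### 1.2 Previous results

The model of Fromion, Robert and Zaherddine [1] is the case of a fixed number $J$ of types. Rates depend only on the type, and the proportion of type $j$ tends to $c_j>0$. Write $F^j$ for the number of free particles of type $j$, and define $\phi$ on $(0,1]$ by
$$\sum_{j=1}^J\frac{c_j\rho_j}{\rho_j+\phi(u)}=u.$$

The main theorem of [1] assumes that $Z_0$ is fixed and that $F_0/N\to H_0>0$. It states that $F_{Nt}/N$ converges, on compact time intervals, to the solution of
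$$\dot H=\delta\phi(H)-\beta,\qquad H(0)=H_0. \tag{1}$$
It also identifies the limit of the occupation measure of $((F^j_{Nt}/N)_j,Z_{Nt})$. It gives no rate and no fluctuations, and the individual types converge only in this time-averaged sense. I know of no later improvement for this model.

The closest other results are the following.

- Kang, Kurtz and Popovic [2] give a general central limit theorem for multiscale chains, under conditions on Poisson equations that must be checked for each model.
- Ganguly and KhudaBukhsh [3] prove a law of large numbers and a central limit theorem for Michaelis–Menten kinetics with fast binding and one substrate.
- Hashemi et al. [4] bound the error in law when the fast reactions are accelerated by an external parameter.

Central limit theorems of this kind resolve errors down to $o(\sqrt N)$ molecules. Our main theorem has error $O(1)$.

### 1.3 New results

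Fix $\kappa\ge2$. We assume only that **all $\lambda_i,\eta_i,\beta,\delta$ lie in $[1/\kappa,\kappa]$, and that $X_0$ is a state with $k_0:=|X_0|\le\kappa N$.** Constants $c,C>0$ depend only on $\kappa$ and may change from line to line. "With high probability" (whp) means with probability tending to 1 as $N\to\infty$.

Define
$$w(x)=\frac1{x_0!}\prod_{i=1}^N\rho_i^{-x_i},\qquad W_k=\sum_{|x|=k}w(x),\qquad \mu_k(x)=\frac{w(x)}{W_k}\mathbf 1_{|x|=k},\qquad \psi_k=\frac{W_{k-1}}{W_k},$$
with $\psi_0=0$. The *reduced chain* jumps from $k$ to $k+1$ at rate $\beta$, and to $k-1$ at rate $\delta\psi_k$. It is the slow-scale approximation of $K$ in the sense of [5].

Let $a$ be the inverse of the increasing function
$$m(s)=s+\sum_{i=1}^N\frac{s}{s+\rho_i},\qquad s\ge0 .$$
Let $k_t$ solve $\dot k_t=\beta-\delta a(k_t)$, starting from $k_0$. Set
$$a_t=a(k_t),\qquad f^I_t=\sum_{i\in I}\frac{\rho_i}{\rho_i+a_t},\qquad \Lambda=1+\log\frac{N+1}{(N-k_0)^++1}.$$

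**Theorem 1 (averaging with bounded error).** One can couple $X$ with a process $\tilde X$ on the same state space so that, with $Y=|\tilde X|$, the following hold.

**(a)** $Y$ is the reduced chain started at $k_0$. Given $(Y_s)_{s\le t}$, the law of $\tilde X_t$ is exactly $\mu_{Y_t}$.

**(b)** Let $\mathcal E_t$ be the number of jumps of $K-Y$ in $[0,t]$. For all $t\ge0$,
$$\mathbb E\sup_{s\le t}|K_s-Y_s|\le\mathbb E\,\mathcal E_t\le C\Big(\Lambda+\frac tN\Big).$$

**(c)** For all $t\ge0$,
$$\mathbb E|K_t-Y_t|\le C(1+\Lambda e^{-ct/N}),\qquad \mathbb E|X_t-\tilde X_t|\le C(\Lambda+a_{t/2}+Ne^{-ct}).$$

**(d)** $K$ and $Y$ are exponentially equivalent at speed $N$: for all $T,\varepsilon>0$,
$$\lim_{N\to\infty}\frac1N\log\mathbb P\Big(\sup_{t\le NT}|K_t-Y_t|\ge\varepsilon N\Big)=-\infty .$$

The hypotheses of [1] give $k_0\le(1-\varepsilon)N$ for some $\varepsilon>0$ and all large $N$. In that case $\Lambda\le1+\log(1/\varepsilon)$ and $a_t\le\kappa^2/\varepsilon$. So $K$ and $Y$ differ in $O(1)$ jumps over $[0,NT]$. Moreover, at every time $t\ge C\log N$, the whole configuration is within $O(1)$ agents of exact local equilibrium, in expectation.

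Each of the orders $1$, $t/N$ and $\log N$ in (b) is needed.

**Theorem 2 (optimality).** Let $N\ge C$, and consider any coupling of $X$ with a reduced chain $Y$.

**(a)** If $X$ and $Y$ are each stationary, then $K-Y$ jumps in any given time interval of length $N+1$ with probability at least $c$.

**(b)** If $X_0=Ne_0$ and $Y_0=N$, then $\mathbb E(Y_t-K_t)\ge c\log N$ at $t=N^{-1/2}$.

The next two theorems compare $X$ with the deterministic limit.

**Theorem 3 (rates).** For every set $I$ of particles and all $t\ge0$,
$$\mathbb E|F^I_t-f^I_t|\le C(\sqrt N+Ne^{-ct}).$$
For each fixed $T$, whp,
$$\sup_{C\log N\le t\le NT}|F^I_t-f^I_t|\le C\sqrt{N\log N}.$$

**Theorem 4 (limit theorems).** Consider the model with $J$ types. Assume only that $Z_0/N\to0$ and $F_0/N\to H_0\in[0,1]$. If $H_0=0$, interpret (1) as $\int_0^{H(t)}(\delta\phi(u)-\beta)^{-1}du=t$. Write $\phi_t=\phi(H(t))$, and let $f_t,f^j_t$ be the values of $f^I_t$ corresponding to $F_t,F^j_t$.

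**(a)** In probability, $F_{Nt}/N\to H(t)$ uniformly on $[0,T]$, and $F^j_{Nt}/N\to c_j\rho_j/(\rho_j+\phi_t)$ uniformly on $[C\log N/N,T]$. Both limits also hold in $L^1$, uniformly over all $t\ge C\log N/N$.

**(b)** With $\mathcal W$ a standard Brownian motion, let
$$\xi_t=\int_0^t\exp\Big(\delta\int_s^t\phi'(H(u))\,du\Big)\sqrt{\beta+\delta\phi_s}\;d\mathcal W_s .$$
Then $(k_{Nt}-K_{Nt})/\sqrt N\Rightarrow\xi_t$ as processes on $[0,\infty)$, and $(F_{Nt}-f_{Nt})/\sqrt N\Rightarrow\xi_t$ as processes on $(0,\infty)$, for the locally uniform topology.

**(c)** Fix $t>0$, and put $v_j=c_j\rho_j\phi_t/(\rho_j+\phi_t)^2$ and $v=\sum_jv_j$. Then
$$\Big(\Big(\frac{F^j_{Nt}-f^j_{Nt}}{\sqrt N}\Big)_j,\ Z_{Nt}\Big)\Rightarrow\Big(\Big(\frac{v_j}v\xi_t+\zeta_j\Big)_j,\ \Pi\Big).$$
Here $\xi_t,\zeta,\Pi$ are independent, $\Pi$ is Poisson with mean $\phi_t$, and $\zeta$ is centred Gaussian with covariance $v_j\mathbf 1_{j=l}-v_jv_l/v$.

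Theorem 4 contains the main theorem of [1], as shown at the end of Section 7. Part (b) shows that the order $\sqrt N$ in Theorem 3 is sharp.

**Method.** We modify the dynamics by occasionally moving a single agent, so that local equilibrium is preserved exactly. This uses the intertwining criterion of Rogers and Pitman [6]. We then show that the discrepancies so created almost always cancel before they affect a death. The coupling is the basic coupling of particle systems [7], with extra coalescing moves like those used for Bernoulli–Laplace and zero-range dynamics (see [8]).

## 2. The measures $\mu_k$

The measure $\mu_k$ is reversible for the binding and splitting dynamics, which is irreducible on $\{|x|=k\}$. Directly from the definition of $w$, for $k\ge1$, $i\ge1$ and any function $g$,
$$\mu_k\big(x_0\,g(x)\big)=\psi_k\,\mu_{k-1}\big(g(x+e_0)\big),\qquad \rho_i\,\mu_k(x_i)=\psi_k\,\mu_{k-1}(1-x_i). \tag{2}$$
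In particular $\psi_k=\mu_k(x_0)$.

In the *basic coupling* of two copies of the dynamics, each transition is made by both copies at the smaller of its two rates, and by one copy alone at the remaining rate.

Put $g_I(k)=\sum_{i\in I}\rho_i/(\rho_i+a(k))$, so that $f^I_t=g_I(k_t)$. Since $m(a(k))=k$ and every term of $m$ is increasing, $a$ and $g_I$ are 1-Lipschitz.

The three parts of the next lemma are versions of results of Efron [9], Darroch [10] and Pemantle–Peres [11], respectively.

**Lemma 5.**

1. For $k\ge1$ there is a law $\gamma_k$ of a pair $(y,i)$, with $0\le i\le N$, such that $y\sim\mu_{k-1}$ and $y+e_i\sim\mu_k$. Hence $0\le\psi_k-\psi_{k-1}\le1$.
2. We have $k-1\le m(\psi_k)\le k$ and $|\mu_k(F^I)-g_I(k)|\le2$.
3. We have $\mu_k(|F^I-\mu_k(F^I)|\ge u)\le2e^{-2u^2/N}$ for $u\ge0$.

*Proof.* (1) The basic coupling of the binding and splitting dynamics preserves the finite set of pairs $(y,y+e_i)$ with $|y|=k-1$. Take a stationary law on this set.

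(2) By part 1, $\mu_{k-1}(x_i)\le\mu_k(x_i)$. With the second identity in (2), this gives
$$\mu_{k-1}(x_i)\le\frac{\psi_k}{\psi_k+\rho_i}\le\mu_k(x_i).$$
Summing over $i$ and using $\psi_{k-1}\le\psi_k$ proves the first claim. Summing over $I$ gives $|\mu_k(F^I)-g_I(m(\psi_k))|\le1$, which proves the second. The case $k=0$ is trivial.

(3) Reveal the $x_i$, $i\in I$, one at a time. The unrevealed coordinates have a law of the form $\mu_l$ for a smaller system. The two values of the next coordinate lead to consecutive values of $l$. By part 1, the two resulting conditional expectations of $F^I$ differ by at most 1. Apply the Azuma–Hoeffding inequality. ∎

We need some elementary bounds on $a$. Since $1\le m'\le CN$ and $s+N-\kappa^2N/s\le m(s)\le s+N$,
$$c/N\le a'\le1,\qquad k-N\le a(k)\le(k-N)^++\kappa\sqrt N. \tag{3}$$
The function $a_t$ converges monotonically to $\rho_0$, and $\dot k_t\le\beta-\delta(k_t-N)$. Hence
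$$k_t\le CN,\qquad a_t\le C(\sqrt N+Ne^{-ct}). \tag{4}$$

Finally, for $s=a(k)\le s'=a(l)$, the AM–GM inequality gives
$$l-k=(s'-s)\Big(1+\sum_i\frac{\rho_i}{(s+\rho_i)(s'+\rho_i)}\Big)\ge\frac{c\sqrt N\,(s'-s)}{\sqrt{(1+s)(1+s')}}\ge c\sqrt N\Big(\sqrt{\tfrac{1+s'}{1+s}}-1\Big).$$
Therefore, for all $k,l\ge0$,
$$1+a(l)\le C(1+a(k))\big(1+(l-k)^2/N\big). \tag{5}$$

## 3. A process in exact local equilibrium

Let $\tilde X_0\sim\mu_{k_0}$. The chain $\tilde X$ has the same deaths, bindings and splittings as $X$. In a state $y$ with $|y|=k$, its other transitions are, for $0\le i\le N$:

- a *birth* $y\to y+e_i$, at rate $\beta\,\gamma_{k+1}(y,i)/\mu_k(y)$;
- a *release* $y\to y-e_i+e_0$, at rate $\delta\psi_k\,\gamma_k(y-e_i,i)/\mu_k(y)$.

Births have total rate $\beta$ and releases have total rate $\delta\psi_k$. Put $b_k=\beta+\delta\psi_k$.

In both $X$ and $\tilde X$, the number of agents is at most $k_0$ plus a Poisson process. So there is no explosion, and Dynkin's formula applies to functions of polynomial growth.

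### Proof of Theorem 1(a)

Let $\tilde L$ be the generator of $\tilde X$, and write $g^+(y)=g(y+e_0)$. Binding and splitting contribute nothing to $\mu_k(\tilde Lg)$. By (2) and Lemma 5(1), births, deaths and releases contribute respectively
$$\beta(\mu_{k+1}g-\mu_kg),\qquad\delta\psi_k(\mu_{k-1}g-\mu_{k-1}g^+),\qquad\delta\psi_k(\mu_{k-1}g^+-\mu_kg).$$
The terms in $g^+$ cancel. Thus $\mu\tilde L=\hat L\mu$, where $\hat L$ generates the reduced chain and $\mu$ is the kernel $k\mapsto\mu_k$.

This identity persists if births are suppressed at a level $n$, which makes the state spaces finite. Exponentiating and letting $n\to\infty$ gives $\mu\tilde P_t=\hat P_t\mu$ for the semigroups.

The Rogers–Pitman theorem [6, Theorem 2] says the following. If this relation holds, each $\mu_k$ is carried by $\{|y|=k\}$, and $\tilde X_0\sim\mu_{k_0}$, then $Y=|\tilde X|$ is Markov with semigroup $\hat P_t$, and $\tilde X_t$ has law $\mu_{Y_t}$ given $(Y_s)_{s\le t}$. This is (a). ∎

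### The reduced chain

Put $\chi_t=Y_t-k_t$. Then
$$\chi_t=\mathcal M_t-\delta\int_0^t(\psi_{Y_s}-a_s)\,ds,\qquad\langle\mathcal M\rangle_t=\int_0^tb_{Y_s}\,ds=2\beta t+k_0-Y_t+\mathcal M_t, \tag{6}$$
where $\mathcal M$ is a martingale in the filtration of $Y$.

**Lemma 6.** For all $t\ge0$,
$$\sup_{s\le t}|\chi_s|\le2+2\sup_{s\le t}|\mathcal M_s|,\qquad\mathbb E\sup_{s\le t}\chi_s^2\le C(N+t),$$
$$\mathbb E\chi_t^2\le CN,\qquad\mathbb E\,b_{Y_t}\le C(1+a_t).$$

*Proof.* By Lemma 5(2) and (3), $\psi_{Y_t}-a_t=\sigma(\chi_t-\theta)$ for some $\sigma\in[c/N,1]$ and $\theta\in[0,1]$. So the drift of $\chi$ points towards 0 when $|\chi|\ge1$. Considering the last time at which $|\chi|\le1$ gives the first bound. Doob's inequality and (6) give the second.

We also have $\chi_t(\psi_{Y_t}-a_t)\ge c\chi_t^2/N-1/2$ and $Y_t\le CN+\chi_t^2$. Therefore
$$\frac d{dt}\mathbb E(\chi_t^2+Y_t)=2\beta-2\delta\,\mathbb E\big[\chi_t(\psi_{Y_t}-a_t)\big]\le C-\frac cN\,\mathbb E(\chi_t^2+Y_t).$$
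This gives the third bound. The fourth follows from $\psi_k\le a(k)$ and (5). ∎

## 4. The coupling

Let $(x,y)$ be the state of $(X,\tilde X)$. Define
$$I^+=\{i\ge1:x_i>y_i\},\qquad I^-=\{i\ge1:x_i<y_i\},\qquad n^\pm=|I^\pm|,$$
$$\Delta=x_0-y_0,\qquad z=\min(x_0,y_0),\qquad\bar z=\max(x_0,y_0).$$
Let $n^0$ be the number of particles that are free in both copies.

We view $x-y$ as a collection of $A=n^++\Delta^+$ positive and $B=n^-+\Delta^-$ negative *discrepancies*. Put
$$S=|A-B|=\big||x|-|y|\big|,\qquad P=\min(A,B),\qquad Q=\min(n^+,n^-).$$
Then $Q\le P\le N$ and $|x-y|=S+2P$.

Births occur simultaneously in the two copies, and releases affect $y$ alone. Deaths, bindings and splittings follow the basic coupling, with one modification. Match $Q$ elements of $I^+$ with $Q$ elements of $I^-$, in increasing order. For each matched pair $(i,j)\in I^+\times I^-$:

- at rate $1/\kappa$, simultaneously, $x$ splits at $i$ and $y$ splits at $j$;
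- at rate $z/\kappa$, simultaneously, $y$ binds at $i$ and $x$ binds at $j$.

These rates are subtracted from those of the corresponding single transitions, which remain nonnegative. So both marginals are correct. Write $\mathcal L$ for the generator of the coupling, and $b=b_{|y|}$.

Only the following events change $x-y$.

- **(E1)** A discrepancy at site 0 dies. The total rate is $\delta|\Delta|$.
- **(E2)** A discrepancy moves from 0 to a particle $i$ that is free in both copies, at rate $\lambda_i|\Delta|$.
- **(E3)** A discrepancy leaves $i\in I^+$ at total rate $\eta_i+\lambda_iy_0$, or leaves $j\in I^-$ at total rate $\eta_j+\lambda_jx_0$. In a matched move, two opposite discrepancies disappear. Otherwise the discrepancy moves to 0, where it cancels one of opposite sign if there is one. We call either kind of cancellation an *annihilation*.
- **(E4)** A birth or a release adds $\pm(e_0-e_i)$ to $x-y$. The total rate is $b$. Such an event preserves $S$ and changes each of $P$, $Q$ and $n^++n^-$ by at most 1.

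An annihilation preserves $S$ and lowers $P$ by 1. Only (E4) can increase $P$, and only (E1) can change $|x|-|y|$.

Call a state *bad* if $\Delta>0$ and $A\le B$, or if $\Delta<0$ and $B\le A$. Event (E1) increases $S$ exactly in bad states. So $S$ increases at rate
$$r=\delta|\Delta|\mathbf 1_{\rm bad}.$$

Set $M=2\kappa^2+2$ and $d=4\kappa^2M$, and define
$$U=MP-Q,\qquad D(k)=d+\min(|N-k|,N),\qquad D=D(|y|).$$

**Lemma 7.** The total annihilation rate $\alpha$ satisfies
$$\alpha\ge(1+\bar z)P/\kappa,\qquad\alpha\ge rS/\kappa^2. \tag{7}$$
Moreover,
$$\mathcal LU\le-\frac{(1+\bar z)U}{2\kappa M}-c\,r\,(D+U)+(M+1)b. \tag{8}$$

*Proof.* Events (E1)–(E3) are symmetric in $x$ and $y$, so assume $\Delta\ge0$. Since $D$ is not symmetric, we will bound both $D(|x|)$ and $D(|y|)$.

If $\Delta=0$, then $P=Q$, and the matched moves give $\alpha\ge(1+\bar z)P/\kappa$. If $\Delta>0$, every departure from $I^-$ in (E3) is an annihilation, so
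$$\alpha\ge(1+x_0)\,n^-/\kappa. \tag{9}$$
Here $n^-=B\ge P$, and in a bad state also $n^-\ge S$. This proves (7).

An annihilation lowers $U$ by at least $M-1$. Any other event (E3) raises $U$ by at most 1, and does so only if the discrepancy leaves a set $I^\pm$ of size $Q$. Such events have total rate at most $2\kappa(1+\bar z)Q\le2\kappa^2\alpha$.

Events (E1) and (E2) never raise $U$. In a bad state $n^++\Delta\le n^-$, so each event (E2) raises $Q$ and lowers $U$ by 1. Hence
$$\mathcal LU\le-\alpha-\mathbf 1_{\rm bad}\,\Delta n^0/\kappa+(M+1)b. \tag{10}$$

In a bad state, $x_0\ge\Delta$ and $n^-\ge\Delta$. So (9) gives $\alpha\ge\Delta(1+x_0+n^-)/(2\kappa)$. Also
$$N-|x|=n^0+n^--x_0,\qquad N-|y|=n^0+n^+-y_0,\qquad U\le Mn^- .$$
Thus $D(|x|)$, $D(|y|)$ and $U$ are all at most $C(1+x_0+n^-+n^0)$. It follows that
$$\alpha/2+\mathbf 1_{\rm bad}\,\Delta n^0/\kappa\ge c\,r\,(D+U).$$
The other half of $\alpha$ is at least $(1+\bar z)U/(2\kappa M)$, by (7). Inserting both bounds in (10) gives (8). ∎

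## 5. Proof of Theorem 1(b)–(d)

We combine three Lyapunov functions.

**Step 1: discrepancies of opposite signs.** Let $V=\log(1+U/D)$. For a jump from $(U,D)$ to $(U',D')$, the inequality $\log u\le u-1$ gives
$$V'-V\le\frac{U'-U}{D+U}+\frac{U'}{D+U}\cdot\frac{D-D'}{D'} .$$
The last factor is at most $1/d$. It vanishes unless $|y|$ changes, which happens at rate $\beta+\delta y_0\le\kappa(1+\bar z)$. At a death $U'\le U$, and at a birth $U'\le U+M+1$. By (8) and the choice of $d$,
$$\mathcal LV\le-\frac{U}{4\kappa M(D+U)}-cr+\frac{Cb}D .$$
Since $D+U\le CN$ and $V\le U$,
$$\mathcal LV\le-\frac cNV-cr+\frac{Cb}D. \tag{11}$$

**Step 2: the difference of the totals.** Let $n=n^++n^-$. From (E1)–(E4),
$$\mathcal LS=2r-\delta|\Delta|,\qquad\mathcal Ln\le-n/\kappa+\kappa N|\Delta|+b.$$
Let $G=S+n/(2\kappa^2N)$. Using $G\le|\Delta|+2n$ and $D\le CN$, we get
$$\mathcal LG\le2r-c|\Delta|-\frac cNG+\frac{Cb}D. \tag{12}$$

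**Step 3: the source term $b/D$.** Let $h(k)=\sum_{l=1}^k1/D(l)$. For the reduced chain,
$$\hat Lh(k)\le\frac{2\beta-\delta\psi_k}{D(k)}=-\frac{b_k}{2D(k)}+\frac{5\beta-\delta\psi_k}{2D(k)} .$$
The last term is positive only if $\psi_k\le5\kappa^2$. In that case Lemma 5(2) gives $k\le1+m(5\kappa^2)\le(1-c)N+C$, so $D(k)\ge cN$.

Next, $h(k)\le CNb_k/D(k)$ for all $k$. For $k\le N$ this holds because $h(k)\le N/D(k)$. For $k>N$ we have $\psi_k=\mu_k(x_0)\ge k-N$, so $b_k\ge(1+k-N)/\kappa$. We also have $h(k)D(k)\le kD(k)\le CN(1+k-N)$, by treating $k\le2N$ and $k>2N$ separately. Consequently
$$\hat Lh(k)\le-\frac{b_k}{4D(k)}-\frac cNh(k)+\frac CN. \tag{13}$$

**Step 4: parts (b) and (c).** Let
$$\Phi(t)=\mathbb E\big[G(X_t,\tilde X_t)+C_1V(X_t,\tilde X_t)+C_2h(Y_t)\big].$$
By part (a), $\frac d{dt}\mathbb Eh(Y_t)=\mathbb E\,\hat Lh(Y_t)$. Choose $C_1$ so that (11) absorbs the term $2r$ in (12). Then choose $C_2$ so that (13) absorbs the terms in $b/D$. This gives
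$$\Phi'(t)\le-c\,\mathbb E|\Delta_t|-\frac cN\Phi(t)+\frac CN. \tag{14}$$

Initially $S=0$, so $G\le1$. Also $V\le\log(1+MN/D(k_0))\le C\Lambda$, and summing the harmonic series gives $h(k_0)\le C\Lambda$. Hence $\Phi(0)\le C\Lambda$.

The jumps of $K-Y$ are the events (E1). Integrating (14),
$$\mathbb E\,\mathcal E_t=\delta\int_0^t\mathbb E|\Delta_s|\,ds\le C(\Lambda+t/N),$$
which proves (b).

Gronwall's lemma applied to (14) gives $\mathbb ES_t\le\Phi(t)\le C(1+\Lambda e^{-ct/N})$. By (7), $\mathcal LP\le-P/\kappa+b$. Lemma 6 then gives
$$\mathbb EP_t\le Ne^{-t/\kappa}+C\int_0^te^{-(t-s)/\kappa}(1+a_s)\,ds\le C(1+a_{t/2}+Ne^{-ct}).$$
Here we used $a_s\le CN$ for all $s$, and $a_s\le\max(a_{t/2},\rho_0)$ for $s\ge t/2$. Since $|x-y|=S+2P$, part (c) follows.

**Step 5: part (d).** Let $\ell=\lfloor\varepsilon N/2\rfloor$ and $\theta=\log(\ell/(2\kappa^2))$, which is positive for large $N$. Put $\Psi=\exp(\theta(S-\ell)^++P)$. By the second bound in (7),
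$$\mathcal L\Psi/\Psi\le e^\theta r\,\mathbf 1_{S\ge\ell}-\alpha/2+2b\le2b .$$
So $\Psi_t\exp(-2\int_0^tb_{Y_s}ds)$ is a nonnegative supermartingale, with initial value at most $e^N$.

Also $\hat Le^k\le(3\beta-b_k/2)e^k$, which gives $\mathbb E\exp(\frac12\int_0^tb_{Y_s}ds)\le e^{k_0+3\beta t}$. For $u>0$, split according to whether $\int_0^{NT}b_{Y_s}ds\le uN$. We obtain
$$\mathbb P\Big(\sup_{t\le NT}S_t\ge2\ell\Big)\le e^{N+2uN-\theta\ell}+e^{N(\kappa+3\kappa T-u/2)} .$$
Let $N\to\infty$, so that $\theta\to\infty$, and then let $u\to\infty$. ∎

## 6. Proof of Theorem 2

**(a)** The law $\pi(x)\propto\rho_0^{|x|}w(x)$ is reversible for $X$, and under it $x_0$ is Poisson with mean $\rho_0$. Its image $\hat\pi$ under $|\cdot|$ is reversible for $Y$. By stationarity it suffices to treat the interval $[0,N+1]$.

For a path with jumps $\pm1$, let $\mathcal N$ count the pairs formed by an up-jump at a time $s\le N$ and a down-jump in $(s,s+1/N]$. Births form a Poisson process. By the Mecke formula [12, Chapter 4], the expectation of a sum over births, or over pairs of distinct births, is computed by injecting extra agents at those times and integrating each time against $\beta\,ds$.

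Inject one free agent into the stationary $X$, and use the basic coupling with the unperturbed process. The discrepancy leaves site 0 at rate at most $2\kappa N$. So it stays there for a time $1/N$ with probability at least $e^{-2\kappa}$. Hence
$$\mathbb E\,\mathcal N(K)\ge\beta\delta(\rho_0+e^{-2\kappa}).$$

Since $\psi$ is nondecreasing, the reduced chain with one injected agent can be coupled to stay at most one above the stationary chain. Lemma 5 and the bound $m'(s)\ge cN/(1+s)^2$ give $\psi_{k+1}-\psi_k\le C(1+\psi_k)^2/N$. Moreover $\hat\pi(\psi)=\rho_0$ and $\hat\pi(\psi^2)\le\pi(x_0^2)\le C$. Hence
$$\mathbb E\,\mathcal N(Y)\le\beta\delta(\rho_0+C/N).$$

By reversibility, the deaths of the stationary $X$ form a Poisson process of rate $\beta$. With at most two injected agents, the additional deaths can be generated by thinning an independent Poisson process of rate $2\delta$. All deaths then belong to a Poisson process of rate $\beta+2\delta$. The Mecke formula gives
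$$\mathbb E\,\mathcal N(K)^2\le\beta N\frac CN+\beta^2\iint_{[0,N]^2}\Big(\frac C{N^2}+\frac CN\mathbf 1_{|s-s'|\le1/N}\Big)ds\,ds'\le C .$$
For large $N$ and any coupling, Cauchy–Schwarz now yields
$$c\le\mathbb E[\mathcal N(K)-\mathcal N(Y)]\le\mathbb E[\mathcal N(K)\mathbf 1_{\mathcal E_{N+1}\ge1}]\le C\,\mathbb P(\mathcal E_{N+1}\ge1)^{1/2}.$$

**(b)** Let $t_0=N^{-1/2}$. The drift of $1/(F+1)$ is at most $\kappa Z/(F+1)$. Also, $Z-F=K-N$ is at most the number of births. So $\mathbb E[1/(F_t+1)]\le1/N+2\kappa^2t$ for $t\le1$. By Jensen's inequality,
$$\int_0^{t_0}\mathbb EF_t\,dt\ge c\log N-1 .$$

Let $q=\delta\int_0^{t_0}\mathbb EZ_t\,dt$ be the expected number of deaths in $X$ by time $t_0$. Since $\mathbb EZ_t\ge\mathbb EF_t-q$ for $t\le t_0$, we get $q\ge c\log N-C$.

For $Y$, the bound (3) and the monotonicity of $a_t$ give $a_t\le C\sqrt N$. By Lemma 6, its expected number of deaths by time $t_0$ is at most $C$. The expected numbers of births are equal, so (b) follows. ∎

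## 7. Proofs of Theorems 3 and 4

We use the coupling of Theorem 1 and the following elementary bound.

**Lemma 8.** Let $R_t$ be an integer-valued function of the coupled chain, with jumps $\pm1$. Suppose that, between a time $t_1$ and a stopping time $\tau$, it increases at rate at most $u\le CN$, and decreases at rate at least $2u$ whenever it exceeds the integer $\ell$. Then whp $R\le\max(\ell,R_{t_1})+5\log N$ on $[t_1,\tau\wedge NT]$.

*Proof.* The process $2^{(R-\max(\ell,R_{t_1}))^+}$ starts at 1 and has drift at most $u$. By optional stopping, the exceptional probability is at most $(1+uNT)2^{-5\log N}$, which tends to 0. ∎

### Proof of Theorem 3

By Lemma 5(2),
$$|F^I_t-f^I_t|\le S_t+2P_t+\big|F^I(\tilde X_t)-\mu_{Y_t}(F^I)\big|+|\chi_t|+2 .$$
The bound in expectation follows from Theorem 1(a) and (c), (4), Lemma 5(3) and Lemma 6.

For the supremum, let $\ell=\sqrt{N\log N}$. By Theorem 1(b) and Lemma 6, whp both $S$ and $|\chi|$ stay below $\ell$ on $[0,NT]$.

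Take $t_1=C\log N$ with $C$ large enough that $\mathbb EP_{t_1}=O(\sqrt N)$ and $a_t=O(\sqrt N)$ for $t\ge t_1$. After $t_1$, and while $|\chi|\le\ell$, the process $P$ increases at rate at most $C\ell$ and decreases at rate at least $P/\kappa$. Lemma 8 gives $P\le C\ell$ on $[t_1,NT]$ whp.

Finally, consider the set of states $y$ with $|y|\le N^2$ and $|F^I(y)-\mu_{|y|}(F^I)|\ge2\ell$. By Lemma 5(3), $\tilde X$ spends expected time at most $2(NT+1)N^{-8}$ there before time $NT+1$. Its jump rate there is at most $CN^3$. By the strong Markov property, it enters this set before time $NT$ with probability at most $C(NT+1)N^{-5}$. Since $Y\le N^2$ on $[0,NT]$ whp, the proof is complete. ∎

### Proof of Theorem 4

**Part (a).** The functions $m(s)/N$ converge to $1-\sum_jc_j\rho_j/(\rho_j+s)$, locally uniformly together with their derivatives, and the limit has positive derivative. Therefore
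$$a(N(1-u))\to\phi(u)\quad\text{in }C^1\text{ on compact subsets of }(0,1]. \tag{15}$$

The function $H_N(t)=1-k_{Nt}/N$ solves $\dot H_N=\delta a(N(1-H_N))-\beta$, and $H_N(0)\to H_0$. If $H_0>0$, (15) gives $H_N\to H$ on compact intervals. Both equations have decreasing right-hand sides, so their flows are 1-Lipschitz in the initial value. Comparing with solutions started at a small $\varepsilon>0$ covers $H_0=0$.

The convergence is uniform on $[0,\infty)$, because the functions are monotone and $H_N(\infty)=1-m(\rho_0)/N\to H(\infty)$. As $g_I$ is 1-Lipschitz, we also get $f^j_{Nt}/N\to c_j\rho_j/(\rho_j+\phi_t)$ uniformly in $t>0$.

Theorem 3 now gives (a), except for the convergence of $F$ near time 0. For this, write
$$F=(N-K)^++\min(F,Z).$$
The minimum increases at rate at most $\kappa(N+1)$ and decreases at rate at least $\min(F,Z)^2/\kappa$. By Lemma 8 it stays below $Z_0+C\sqrt N=o(N)$ on $[0,NT]$ whp. By Theorem 1(b) and Lemma 6, $K_{Nt}/N\to1-H(t)$ uniformly on $[0,T]$, in probability. This proves (a).

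**Part (b) for $K$.** By Theorem 1(b), it suffices to treat $\xi^N_t=-\chi_{Nt}/\sqrt N$. By (6), the bracket of $-\mathcal M_{Nt}/\sqrt N$ converges in probability to
$$2\beta t+H(t)-H_0=\int_0^t(\beta+\delta\phi_s)\,ds .$$
Its jumps have size $N^{-1/2}$. By the martingale central limit theorem [13, Theorem 7.1.4], it converges to $\int_0^t\sqrt{\beta+\delta\phi_s}\,d\mathcal W_s$.

On $[\varepsilon,T]$, the function $H$ is bounded away from 0. By Lemma 5(2), Lemma 6 and (15), the drift of $\xi^N$ there is
$$\delta\sqrt N(\psi_{Y_{Nt}}-a_{Nt})=\delta\phi'(H(t))\,\xi^N_t+o(1),$$
uniformly, in probability. On $[0,\varepsilon]$, the first bound of Lemma 6 controls $\xi^N$ by the martingale.

Hence $\xi^N$ is tight. Every limit is continuous, vanishes at 0, and satisfies
$$d\xi_t=\delta\phi'(H(t))\xi_t\,dt+\sqrt{\beta+\delta\phi_t}\,d\mathcal W_t\qquad(t>0).$$
Solve this equation from time $\varepsilon$ and let $\varepsilon\to0$, using $\phi'\le0$. This gives the stated formula for $\xi$.

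**Part (c).** We first treat $\tilde X$. With $s=a(k)$, the measure $\mu_k$ is the law of independent variables $x_0\sim\mathrm{Poisson}(s)$ and $x_i\sim\mathrm{Bernoulli}(s/(s+\rho_i))$, conditioned on their sum being equal to its mean $k$.

Suppose $k/N\to1-H(t)$. Then $s\to\phi_t\in(0,\infty)$. By the local limit theorem for sums of independent Bernoulli variables, the conditioning event has probability asymptotic to $(2\pi Nv)^{-1/2}$. Apply the same theorem to each of the $J$ binomial counts, and then Scheffé's lemma. Writing $g_j$ for $g_I$ with $I$ the particles of type $j$, we find that under $\mu_k$,
$$\Big(\big((F^j-g_j(k))/\sqrt N\big)_j,\ x_0\Big)\Rightarrow(\zeta,\Pi).$$
Here $\zeta$ is a vector of independent $\mathcal N(0,v_j)$ variables conditioned to sum to 0, and $\Pi$ is independent of it.

Also $g_j'(k)\to-v_j/v$. So $(g_j(Y_{Nt})-f^j_{Nt})/\sqrt N=(v_j/v)\xi^N_t+o(1)$ in probability. Conditioning on $Y_{Nt}$ and using Theorem 1(a) proves (c) for $\tilde X$.

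Now $a_s$ is bounded for $s\ge Nt/4$, so Theorem 1(c) gives $\mathbb E|X_s-\tilde X_s|=O(\log N)$ for $s\ge Nt/2$. This transfers the limit of the $F^j$ to $X$. It remains to show that $\Delta_{Nt}=0$ whp.

Consider the window $[Nt-N^{-1/2},Nt]$, and let $\tilde Z$ be the number of free agents in $\tilde X$. In this window $\mathbb E\,b_{Y_s}$ and $\mathbb E\tilde Z_s=\mathbb E\psi_{Y_s}$ are bounded. So whp no event (E4) occurs in it. Hence whp, throughout the window, $|X-\tilde X|\le N^{1/4}$ and $n^0\ge N-Y-N^{1/4}\ge NH(t)/2$. As long as these properties hold:

- by (E3), $|\Delta|$ increases at rate at most $\kappa(1+\tilde Z)N^{1/4}$, so whp it never increases in the window;
- by (E2), $|\Delta|$ decreases at rate at least $NH(t)/(2\kappa)$ while it is nonzero, and $N^{1/4}$ such steps take expected time $O(N^{-3/4})$.

Thus $\Delta_{Nt}=0$ whp, which proves (c).

**Part (b) for $F$.** We have $F_t-f_t=(k_t-K_t)+Z_t-a_t$. On $[N\varepsilon,NT]$, the function $a_t$ is bounded and $F/N$ is bounded away from 0 whp. By (c), $Z_{N\varepsilon}$ is tight. Since $Z$ increases at rate at most $\kappa(N+1)$ and decreases at rate at least $ZF/\kappa$, Lemma 8 gives $Z\le6\log N$ on this interval whp. The claim follows from the result for $K$. ∎

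### Recovering the occupation measure limit of [1]

Let $0<s<t$. The hypotheses of Theorem 4 hold in probability at time $Ns$, with $H(s)$ in place of $H_0$. By the Markov property and part (c), $Z_{Ns}$ and $Z_{Nt}$ are asymptotically independent Poisson variables. Combining this with part (a) and dominated convergence, for every bounded continuous $g$,
$$\int_0^Tg\Big(t,\Big(\frac{F^j_{Nt}}N\Big)_j,Z_{Nt}\Big)dt\ \longrightarrow\ \int_0^T\sum_{n\ge0}g\Big(t,\Big(\frac{c_j\rho_j}{\rho_j+\phi_t}\Big)_j,n\Big)\frac{e^{-\phi_t}\phi_t^n}{n!}\,dt$$
in $L^2$. This is the second assertion of the main theorem of [1], now valid also for $H_0=0$ and $Z_0=o(N)$.
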